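\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\As}{\mathcal{A}s}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Emb}{\overline{\mathrm{Emb}}(\R,\R^N)}

\title[Multiplicative formality in a range]{Multiplicative formality of Kontsevich's operad in a range, over the integers and modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $N\geq 3$, Kontsevich's operad $\K_N$ is formal as a multiplicative operad in characteristic zero. This is known to fail modulo $2$ for $N=3$. We prove that over the integers $\K_N$ is formal as a multiplicative operad in degrees less than $N(N-1)$ and in arities less than $2N$. If the primes below $p$ are inverted, the bounds become $M(N-1)$ and $2M$, where $M=(N-2)(p-1)+2$. The earlier range, degrees at most $(N-1)(p-2)$ over $\mathbb F_p$, gave no information at the prime $2$. The main step is the construction of a small resolution of the Poisson operad as a non-symmetric operad.
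\end{abstract}

\maketitle

\section{Introduction}

Let $\As$ be the non-symmetric operad which is the monoidal unit in each arity $n\geq0$. A non-symmetric operad together with a morphism from $\As$ is called \emph{multiplicative}. Our example is Kontsevich's operad $\K_N$. The space $\K_N(n)$ is the closure in $(S^{N-1})^{\binom n2}$ of the set of direction vectors of configurations of $n$ points in $\R^N$. Sinha \cite{Sin} showed that, for $N\geq4$, the associated cosimplicial space $\K_N^\bullet$ is a model for the space $\Emb$ of long knots modulo immersions, and that its homology spectral sequence converges to the homology of that space.

Lambrechts, Turchin and Voli\'c \cite{LTV} proved that this spectral sequence collapses rationally. The following theorem explains the collapse.

\begin{thm}[{Songhafouo Tsopm\'en\'e \cite[Theorem 1.3]{Son}, Moriya \cite{Mor1}}]\label{real}
For $N\geq3$, the multiplicative operads $S_*(\K_N;\R)$ and $H_*(\K_N;\R)$ are weakly equivalent.
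\end{thm}

In characteristic zero the question is settled. One can replace $\R$ by $\mathbb Q$ \cite{FW,BH1}, and the statement is false for $N=2$ \cite{TW}.

For other coefficients, formality cannot hold without restriction. Marino and Salvatore \cite{MS} found a non-zero higher differential modulo $2$ for $N=3$. Salvatore \cite{Sal2} had shown earlier that the non-symmetric little $2$-disks operad is not formal modulo $2$. The best positive result that we know of is due to Boavida de Brito and Horel.

\begin{thm}[{\cite[Theorem B]{BH1}}]\label{bh}
For $N\geq3$, the map $S_*(E_1;\mathbb F_p)\to S_*(E_N;\mathbb F_p)$ of little disks operads is connected to its homology by a zig-zag which induces isomorphisms in degrees at most $(N-1)(p-2)$.
\end{thm}

In particular there is formality in arities less than $p$. For symmetric operads this cannot be improved \cite{BH1}. We show that multiplicative operads behave much better. For a prime $p$, put
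$$M=(N-2)(p-1)+2 .$$

\begin{thm}\label{main}
Let $N\geq3$, let $p$ be a prime, and let $\Bbbk$ be a commutative ring in which $(p-1)!$ is invertible. There are morphisms of multiplicative operads
$$S_*(\K_N;\Bbbk)\longleftarrow \E\longrightarrow H_*(\K_N;\Bbbk)$$
which induce isomorphisms on the homology of degree $i$ and arity $n$ whenever
$$i<M(N-1)\qquad\text{or}\qquad n<2M .$$
\end{thm}

The theorem applies to every field of characteristic $p$. For such a field the range of degrees is quadratic in $N$, whereas it is linear in Theorem~\ref{bh}. The range of arities grows from $p-1$ to $2(N-2)(p-1)+3$. For $p=2$ there is no condition on $\Bbbk$, and $M=N$.

\begin{coro}\label{integers}
For $N\geq3$, the multiplicative operad $S_*(\K_N;\Z)$ and the cosimplicial chain complex $S_*(\K_N^\bullet;\Z)$ are formal in degrees less than $N(N-1)$ and in arities less than $2N$.
\end{coro}

We also extend the comparison of Gerstenhaber algebras in \cite[Corollary 1.6]{Son}. As in that paper, the Hochschild homology $HH$ of a multiplicative operad has the structure of Gerstenhaber and Voronov \cite{GV}, and $H_*(\Emb)$ has the structure of McClure and Smith \cite{McS}.

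\begin{coro}\label{gerst}
Let $N\geq4$, and let $p$ and $\Bbbk$ be as in Theorem~\ref{main}. For $i<M(N-3)$ there are isomorphisms
$$HH_i(S_*(\K_N;\Bbbk))\cong HH_i(H_*(\K_N;\Bbbk))$$
which preserve all products and brackets that stay in this range. If $\Bbbk$ is a field, the left-hand side is $H_i(\Emb;\Bbbk)$.
\end{coro}

\begin{rem}
For $p=2$ the proof uses nothing about $\K_N$ except its homology. It therefore applies to every multiplicative operad with that homology. It also works for $N=2$, and there both bounds are sharp: modulo $2$, the spectral sequence of $\K_2^\bullet$ has a non-zero second differential involving arity $4$ and degree $2$ (see \cite{Sal2} and \cite[Theorem 1.1]{Mor2}).
\end{rem}

\begin{rem}
For $N\geq3$ we do not claim that the bounds are optimal, and we do not determine for which $N$ and $p$ formality holds in all arities. The vanishing of the differentials of the spectral sequence in our range can also be deduced from \cite[Theorem D]{BH2} and the known vanishing lines. The new point is the equivalence of operads. It requires control of the generators of a resolution, and not only of the homology. The obvious bound on these generators would give about half of our range.
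\end{rem}

\noindent\textbf{Outline of the paper.}
In Section~\ref{sec2} we construct a resolution of $H_*(\K_N)$ whose generators satisfy two inequalities (Lemma~\ref{crucial}). We then deform its differential to get a model of $S_*(\K_N)$. In Section~\ref{sec3} we remove the first terms of this deformation, using the Galois symmetries of \cite{BH2}. The inequalities dispose of the remaining terms in our range. The two corollaries are proved at the end.

\section{Multiplicative operads and a small resolution of the Poisson operad}\label{sec2}

All operads in this section are non-symmetric operads in non-negatively graded chain complexes. Multiplicative operads form a model category in which weak equivalences and fibrations are defined aritywise \cite{Muro}. Every object is fibrant.

Let $\Op$ be a multiplicative operad, and let $e\in\Op(0)$ be the image of $1\in\As(0)$. An element $x\in\Op(n)$ is \emph{normalized} if $x\circ_ie=0$ for all $i$. The normalized elements form a subcomplex $\overline\Op(n)$. The Dold--Kan correspondence gives a natural decomposition
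\begin{equation}\label{dk}
\Op(n)\cong\bigoplus_{m\leq n}\overline\Op(m)^{\oplus\binom nm}.
\end{equation}
In particular, normalization commutes with homology and preserves trivial fibrations.

By \emph{adjoining a generator} $x$ of arity at least $2$ we mean adjoining it freely, subject to the condition that it is normalized. Its boundary must be a normalized cycle. This operation is a cofibration, because normalization preserves trivial fibrations. An operad obtained from $\As$ in this way has a basis of \emph{monomials} in each positive arity. These are planar trees with vertices labelled by generators or by products $\mu_r\in\As(r)$, $r\geq2$, in which no two products are adjacent. A morphism or a derivation is determined by arbitrary normalized values on the generators.

Write $\Po=H_*(\K_N;\Z)$. A \emph{forest} on $[n]=\{1,\dots,n\}$ is a graph in which every vertex is joined to at most one smaller vertex, its \emph{parent}. A vertex which has a parent is a \emph{head}. For $a<b$, let $g_{ab}\in H^{N-1}(\K_N(n))$ be the class pulled back from the sphere indexed by $(a,b)$. For a graph $G$, let $\omega_G$ be the product of the classes of its edges. The $\omega_F$, with $F$ a forest, form a basis of the cohomology \cite{Coh}. We denote the dual basis of $\Po(n)$ by $[F]$.

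The \emph{weight} of $[F]$ is the number $k$ of edges of $F$, so its degree is $k(N-1)$. The group $\overline\Po(n)$ is spanned by the forests without isolated vertices. Hence
\begin{equation}\label{line}
\overline\Po(n)\text{ vanishes in weight $k$ when }n>2k .
\end{equation}

Let $F$ and $F'$ be forests. Define the forest $F*_iF'$ by replacing the vertex $i$ of $F$ with a copy of $F'$, and attaching all the edges at $i$ to the first vertex of that copy. These operations make forests into an operad in sets.

We order the forests on $[n]$ as follows. Put $F<G$ if the largest vertex that is a head of exactly one of them is a head of $G$. Put $F<G$ also if $F\neq G$ have the same heads and the parent of each head is at least as large in $G$ as in $F$. This is a partial order. The operation $*_i$ is strictly increasing in each variable, since it relabels the vertices of each factor by an increasing injection.

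\begin{lem}\label{leading}
We have $[F]\circ_i[F']=\pm[F*_iF']+\sum_{G>F*_iF'}c_G[G]$ for some integers $c_G$.
\end{lem}

\begin{proof}
Let $I$ be the interval occupied by $F'$. For a forest $G$, let $G/I$ be the graph obtained by deleting the edges inside $I$ and collapsing $I$ to the vertex $i$. Pulling back along $\circ_i$ sends $\omega_G$ to $\pm\,\omega_{G/I}\otimes\omega_{G|_I}$. So if $[G]$ occurs in $[F]\circ_i[F']$, then $G|_I=F'$ and $\langle\omega_{G/I},[F]\rangle\neq0$.

The edges of $G/I$ with both ends in $[i]$ give a class which is a combination of forests on $[i]$. Every vertex larger than $i$ has at most one parent in $G/I$. Thus $G$ and $F*_iF'$ have the same heads to the right of $I$.

Suppose that some vertex of $I\setminus\{\min I\}$ has its parent in $G$ outside $I$. Then $G$ has strictly more heads in $I\setminus\{\min I\}$ than $F*_iF'$, and so $G>F*_iF'$.

Otherwise $G/I$ is a forest, so it equals $F$ and the coefficient of $[G]$ is $\pm1$. In this case $G$ differs from $F*_iF'$ only in that some edges coming from the right of $I$ end at later vertices of $I$. Hence $G\geq F*_iF'$. Finally, $G=F*_iF'$ does occur.
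\end{proof}

Suppose that $\Op(1)$ is the ground ring. The \emph{bar construction} $B\Op(s)$ is the sum over planar trees with $s$ leaves whose vertices have arity at least $2$ and are labelled by $\Op$. Its differential is the sum of the internal differential and the contraction of inner edges. We identify a tree with the \emph{nested family} of proper intervals of $[s]$ lying above its inner edges. Any two intervals of such a family are disjoint, or one contains the other.

Salvatore and Tauraso \cite{ST} proved that the Lie operad is free as a non-symmetric operad. The next lemma extends their theorem, which corresponds to the case $s=k+1$. The filtration in its proof is the usual one for Poincar\'e--Birkhoff--Witt bases \cite{Hof}.

\begin{lem}\label{bar}
Let $k\geq1$. With coefficients in any field, the homology of the weight $k$ part of $B\Po(s)$ is concentrated on trees with $\sigma$ inner edges, where
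$$s-2k\leq\sigma\leq s-k-1 .$$
\end{lem}

\begin{proof}
A basis element of $B\Po(s)$ is a tree labelled by forests. Filter by the $*$-composite $F$ of the labels. By Lemma~\ref{leading}, it suffices to prove the statement for the graded piece $C_F$ belonging to one forest $F$ with $s$ vertices and $k$ edges.

Call an interval $I$ with at least two elements a \emph{block} of $F$ if no edge joins $I\setminus\{\min I\}$ to the complement of $I$. Writing $F$ as a $*$-composite along a tree amounts to choosing a nested family of proper blocks. So these families form a basis of $C_F$. The differential removes one block at a time, with coefficients $\pm1$.

Call a set of vertices \emph{closed} if no edge joins it to its complement. Call $F$ \emph{split} if it has a closed final segment other than $\emptyset$ and $[s]$. The definition of a block gives at once:
\begin{equation}\label{overlap}
\text{if $[a,b]$ and $[c,d]$ are blocks and $a<c\leq b<d$, then $[b+1,d]$ is closed.}
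\end{equation}
A forest with at least two vertices is \emph{prime} if it has no proper block. The only split prime is the forest $\mu$ with two vertices and no edge.

A \emph{factorization} of $F$ is a nested family all of whose labels are prime. An inner edge of a factorization is a \emph{descent} if it joins a vertex labelled $\mu$ to the last input of the vertex below it. A factorization is \emph{normal} if it has no descent. For every prime $G$ with $m$ vertices we have
$$G*_m\mu=\mu*_1G .$$
Rewriting a descent by this identity replaces one block with a block that starts further to the left. It therefore decreases
$$\nu(T)=\sum_{I\in T}\min I .$$
So every factorization can be rewritten to a normal one.

\smallskip
\emph{The normal factorization is unique.} Take a normal factorization with root label $G$, whose inputs occupy the intervals $I_1,\dots,I_m$. Edges of $F$ between different $I_l$ join their first vertices.

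We first show, by induction on $s$, that $F$ is split if and only if $G=\mu$. If $G=\mu$ this is clear. Suppose that $G\neq\mu$ and that $F$ is split. Since $G$ is not split, a closed proper final segment cannot contain $\min I_m$. Hence $F|_{I_m}$ is split. By induction its root label is $\mu$, and this is a descent, a contradiction.

If $F$ is split, then $G=\mu$ and, by the same statement, $F|_{I_2}$ is not split. So $I_2$ is the shortest non-empty closed final segment.

If $F$ is not split, we claim that each proper block $J$ lies in some $I_l$. Otherwise the indices of the $I_l$ that meet $J$ form a block of $G$, so $J$ meets all the $I_l$. If $\min J>1$, then \eqref{overlap} applied to $I_1$ and $J$ shows that $G$ is split. If $\min J=1$, then \eqref{overlap} applied to $J$ and $I_m$ shows that $F$ is split. Both are impossible. Thus the $I_l$ with at least two elements are the maximal proper blocks.

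In both cases the $I_l$ are determined by $F$, and uniqueness follows by induction.

\smallskip
\emph{The homology of $C_F$.} For a nested family $S$, let $T(S)$ be the factorization obtained by factoring each label of $S$ normally. The families with $T(S)=T$ are the subfamilies of $T$ which contain all its descents. Removing from $S$ a block which is not a descent of $T(S)$ leaves $T(S)$ unchanged. Removing a descent changes $T(S)$ by at least one rewriting, and so decreases $\nu(T(S))$.

Filter $C_F$ by $\nu(T(S))$. The associated graded complex is a sum over factorizations $T$. If $T$ has a block which is not a descent, removal of that block pairs off the basis elements, and the summand is acyclic. Otherwise the summand has the single basis element $T$.

In the latter case let $\sigma$ be the number of inner edges of $T$. All of them are descents, so $F$ is a prime $G$ followed by $\sigma$ isolated vertices. The prime $G$ has $k\geq1$ edges and $s-\sigma$ vertices. It has no isolated vertex: an isolated vertex $v>1$ gives the block $[v-1,v]$, and an isolated vertex $1$ makes $G$ split. Therefore $k+1\leq s-\sigma\leq2k$.
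\end{proof}

Consider a multiplicative operad with an additional grading by weight. We say that an element of weight $k$ and degree $k(N-1)+\sigma$ has \emph{level} $\sigma$. The following lemma is the key to the paper.

\begin{lem}\label{crucial}
There is a quasi-isomorphism $\varepsilon\colon(\F,\partial_0)\to\Po$ of weight-graded multiplicative operads over $\Z$, where $\F$ is obtained from $\As$ by adjoining finitely many generators in each arity. Every generator has weight $k\geq1$, level $\sigma\geq0$ and arity $s$ satisfying
\begin{equation}\label{ineq}
k+1+\sigma\leq s\leq2k+\sigma .
\end{equation}
\end{lem}

\begin{proof}
We adjoin the generators by induction on $s\geq2$. Let $\F'$ be the operad with the generators of arity less than $s$. Suppose that $\F'\to\Po$ is a quasi-isomorphism in these arities. In weight $0$ it is an isomorphism.

Fix $k\geq1$, and let $X$ be the cone of $\overline{\F'}(s)\to\overline\Po(s)$ in weight $k$, graded by level. It is a bounded complex of finitely generated free abelian groups. By \eqref{dk}, it is quasi-isomorphic to the cone of $\F'(s)\to\Po(s)$. The latter is quasi-isomorphic to the cone of $B\F'(s)\to B\Po(s)$, because a tree with more than one vertex has labels of arity less than $s$. Here each inner edge contributes $1$ to the level.

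The complex $B\F'(s)$ is acyclic in weight $k$. To see this, filter it so that only the contraction of edges remains. It then splits as a sum over the monomials of $\F'(s)$, and the summand of a monomial is spanned by its decompositions. A monomial of positive weight contains a generator of arity less than $s$, so it has an inner edge. The interval above that edge can be added to or removed from any decomposition. Hence the summand is acyclic.

By Lemma~\ref{bar}, the homology of $X$ with coefficients in any field now lies in the levels allowed by \eqref{ineq}. The complex $X$ is a sum of complexes of the form $\Z$ and $\Z\xrightarrow{m}\Z$. Discarding the acyclic summands leaves a subcomplex $V$, concentrated in those levels, whose inclusion is a quasi-isomorphism.

Adjoin a basis of $V$ as generators. Define $\partial_0$ and $\varepsilon$ on them by the differential of $V$ and the two components of the inclusion $V\to X$. After doing this for all $k$, we have a quasi-isomorphism in arity $s$. The lower arities are unchanged, because the new generators are normalized.
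\end{proof}

We now extend scalars to a commutative ring, keeping the same notation. The map $\varepsilon$ remains a quasi-isomorphism. Let $W^k\F$ be the part of $\F$ of weight at least $k$. Let $\Op$ be a multiplicative operad with a given isomorphism $H_*(\Op)\cong\Po$. The following notions come from Halperin and Stasheff \cite{HS}. Salvatore used their method for non-symmetric operads in \cite{Sal2}.

\begin{defn}
A \emph{perturbation} is a differential $\partial=\partial_0+\partial_1+\partial_2+\cdots$ on the multiplicative operad $\F$, where $\partial_b$ raises weight by $b$. An \emph{isotopy} is an automorphism $f$ of the graded multiplicative operad $\F$ such that $f-\mathrm{id}$ raises weight. A \emph{filtered model} of $\Op$ is a perturbation $\partial$ together with a morphism $\rho\colon(\F,\partial)\to\Op$ such that $[\rho z]=\varepsilon z$ for every $z$ of level $0$.
\end{defn}

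The map $\partial_b$ lowers the level by $1+b(N-1)$. So elements of level $0$ are cycles, and $\partial=\partial_0$ on elements of level $1$. The spectral sequence of the weight filtration gives, for every perturbation,
\begin{equation}\label{hom}
H_*(W^k\overline\F(s),\partial)=W^k\overline\Po(s),\qquad
H_*(\overline\F(s)/W^{k},\partial)=\overline\Po(s)/W^{k}.
\end{equation}
In particular, the map $\rho$ of a filtered model is a quasi-isomorphism.

\begin{lem}\label{model}
\begin{enumerate}
\item The operad $\Op$ has a filtered model.
\item Let $\partial$ and $\partial'$ be perturbations. If some morphism $(\F,\partial)\to(\F,\partial')$ induces the identity of $\Po$, then there is an isotopy $f$ with $f\partial=\partial'f$.
\end{enumerate}
\end{lem}

\begin{proof}
Order the generators by arity and then by degree. In both parts we argue by induction along this order. Let $x$ be the next generator, with weight $k$, level $\sigma$ and arity $s$. All the elements below are normalized.

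(1) If $\sigma=0$, put $\partial x=0$ and let $\rho x$ be a cycle representing $\varepsilon x$. Assume now that $\sigma>0$.

Let $z\in W^{k+1}\overline\F(s)$ be a $\partial$-cycle of degree $|x|-2$ such that $\rho z$ is a boundary. Its component of lowest weight is a $\partial_0$-cycle. If that component has positive level, it is a $\partial_0$-boundary. If it has level $0$, then it equals $z$ and $\varepsilon z=[\rho z]=0$, so it is again a $\partial_0$-boundary. Subtracting a $\partial$-boundary and repeating, we find that $z=\partial w$ with $w\in W^{k+1}$.

Apply this to $z=\partial\partial_0x$. Then $\partial_0x-w$ is a cycle, and its image under $\rho$ has a class in $\overline\Po(s)$. If $\sigma=1$, then $w=0$ and this class is $\varepsilon\partial_0x=0$. If $\sigma>1$, the class has degree greater than $k(N-1)$, so it equals $\varepsilon w'$ for some $w'\in W^{k+1}$ of level $0$. Take $w'=0$ when $\sigma=1$. Put $\partial x=\partial_0x-w-w'$, and choose $\rho x$ with boundary $\rho\partial x$.

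(2) Suppose that $u\colon(\F,\partial)\to(\F,\partial')$ induces the identity, and that $u-\mathrm{id}$ raises weight on the earlier generators. Then
$$\partial'(ux-x)=u\partial x-\partial'x\in W^{k+1}.$$
So $ux-x$ is a cycle modulo $W^{k+1}$. Its class vanishes by \eqref{hom}: for degree reasons if $\sigma>0$, and because $u$ induces the identity if $\sigma=0$. Thus $ux-\partial'y\in x+W^{k+1}$ for some $y$.

Replacing $ux$ by $ux-\partial'y$ changes $u$ by a homotopy on the suboperad generated by $x$ and the earlier generators. By the homotopy extension property, the new map extends to a morphism on $\F$ homotopic to $u$. Each generator receives its final value after finitely many steps. The limit is an isotopy, since weights are bounded in each arity.
\end{proof}

\section{Formality of the Kontsevich operad in a range}\label{sec3}

\subsection{Removing the first terms of the perturbation}

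This subsection is needed only when $p$ is odd. We use the following theorem.

\begin{thm}[{Boavida de Brito and Horel \cite[Section 2]{BH2}}]\label{galois}
Let $N\geq3$, let $q$ be a prime, and let $\lambda\in\Z_q^\times$. The $q$-completion of the little $N$-disks operad $E_N$, with its operation of arity zero, has an automorphism as an $\infty$-operad under $E_1$ which acts on $H_{k(N-1)}(E_N(n);\Z_q)$ as multiplication by $\lambda^k$.
\end{thm}

We translate this into the language of multiplicative operads. By \cite{CM}, the automorphism is represented by a zig-zag of simplicial operads under $E_1$. Apply the lax symmetric monoidal functor $\lim_rS_*(-;\Z/q^r)$. On the completion of $E_N(n)$, this functor computes $S_*(E_N(n);\Z_q)$ \cite[Section 1]{BH2}. Forget the symmetric groups, and keep only the components of $E_1$ with the standard order.

The map $E_1\to E_N$ is weakly equivalent to $\K_1\to\K_N$. Relative properness allows us to replace the source by $\As$, as in \cite[Proposition 2.4 and Lemma 2.7]{Son}. We obtain an automorphism of $S_*(\K_N;\Z_q)$ in the homotopy category of multiplicative operads. It acts by $\lambda^k$ on the homology of weight $k$.

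Using such automorphisms to prove formality is an idea of Sullivan, adapted to torsion coefficients in \cite{CH,BH1}. To descend from the rings $\Z_q$ we make the problem linear by means of the weight derivation, in the spirit of Kaledin \cite{Kal}.

\begin{prop}\label{kill}
Let $A=\Z[1/(p-1)!]$ and $S\geq1$. The operad $S_*(\K_N;A)$ has a filtered model in which $\partial_1,\dots,\partial_{p-2}$ vanish on all generators of arity at most $S$.
\end{prop}

\begin{proof}
Let $\F_S$ be the suboperad generated by these generators. Start with any filtered model $(\F,\partial,\rho)$. Suppose that $1\leq b\leq p-2$ and that $\partial_1,\dots,\partial_{b-1}$ vanish on $\F_S$. The derivations of $\F_S$ which vanish on $\As$ and raise weight by $b$ form a complex $\mathfrak d$, with differential $[\partial_0,-]$. It consists of finitely generated free $A$-modules, and $\partial_b$ is a cycle in it.

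It is enough to show that $\partial_b=[\partial_0,y]$ for some $y\in\mathfrak d$. Indeed, extend $y$ by zero to the other generators, and let $f$ be the isotopy given on generators by $x\mapsto x+yx$. Then $(f\partial f^{-1},\rho f^{-1})$ is a filtered model whose components of weights $1,\dots,b$ vanish on $\F_S$.

An element of a finitely generated $A$-module is zero if it vanishes after tensoring with $\Z_q$ for every prime $q\geq p$. So we may work over one such ring $\Z_q$. Let $\lambda$ be a primitive root modulo $q$. Since $b<q-1$, the numbers $b$ and $\lambda^i-1$, for $1\leq i\leq b$, are units.

Let $\phi$ be the automorphism of $\F$ which multiplies weight $k$ by $\lambda^k$. The operad $(\F,\partial)$ is cofibrant, so Theorem~\ref{galois} provides an endomorphism $u$ of it which acts as $\phi$ on homology. Apply Lemma~\ref{model}(2) to
$$\phi^{-1}u\colon(\F,\partial)\to(\F,\phi^{-1}\partial\phi).$$
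We get an isotopy $f$ such that $\psi=\phi f$ commutes with $\partial$.

We next make $\psi$ diagonal up to weight $b$. Write $\psi=\phi(1+v+\cdots)$, where $v$ is the first non-zero term and raises weight by $i$. Then $v$ is a derivation. Let $y$ be a derivation of weight $i$. Conjugating $\psi$ by the isotopy given on generators by $x\mapsto x+yx$ replaces $v$ with $v+(\lambda^{-i}-1)y$. If $i\leq b$, we can choose $y$ so that this is zero. Hence there is an isotopy $h$ such that $h\psi h^{-1}-\phi$ raises weight by more than $b$.

The perturbation $\partial'=h\partial h^{-1}$ commutes with $h\psi h^{-1}$. So $\partial'_i$ commutes with $\phi$ for $i\leq b$, which forces $\partial'_1=\dots=\partial'_b=0$.

Let $D$ be the derivation which multiplies weight $k$ by $k$. Then $[D,\partial']$ raises weight by more than $b$. The same holds for $[h^{-1}Dh,\partial]$. Write $h^{-1}Dh=D+D_1+D_2+\cdots$, where $D_i$ is a derivation of weight $i$. On $\F_S$, the component of weight $b$ of this commutator is
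$$b\,\partial_b+[D_b,\partial_0]=0 .$$
Since $b$ is a unit, $\partial_b$ is a boundary.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{integers}}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a generator $x$ of $\F$ \emph{small} if its degree is at most $M(N-1)$ or its arity is less than $2M$. The generators occurring in $\partial_0x$ have smaller degree than $x$, and arity at most that of $x$. So the small generators generate a differential suboperad $(\E,\partial_0)$. It coincides with $\F$ in degrees at most $M(N-1)$ and in arities less than $2M$. Hence $\varepsilon\colon\E\to\Po$ induces isomorphisms in the range of the theorem.

Since $N\geq3$, the inequalities \eqref{ineq} show that the arity of a generator is at most its degree. So every small generator has arity at most $S=M(N-1)$. Take the filtered model of Proposition~\ref{kill} for this $S$, or any filtered model over $\Z$ if $p=2$. Tensor it with $\Bbbk$. We obtain a filtered model $\rho\colon(\F,\partial)\to S_*(\K_N;\Bbbk)$ such that
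$$\partial x-\partial_0x\in W^{k+p-1}$$
for every small generator $x$ of weight $k$.

We construct a morphism $f\colon(\E,\partial_0)\to(\F,\partial)$ with $fx-x\in W^{k+p-1}$, by induction on the generators. Let $x$ be small, with weight $k$, level $\sigma$ and arity $s$. If $\sigma=0$, put $fx=x$. Otherwise consider
$$z=f\partial_0x-\partial x .$$
This is a $\partial$-cycle of degree $|x|-1$ in $W^{k+p-1}\overline\F(s)$. It suffices to show that it is the boundary of some $y$ in this complex, for then we can put $fx=x+y$.

Suppose that it is not. By \eqref{hom} and \eqref{line}, there is then an integer $b\geq p-1$ such that
$$|x|-1=(k+b)(N-1)\qquad\text{and}\qquad s\leq2(k+b).$$
The first condition says that $\sigma=b(N-1)+1$. Combining the second with \eqref{ineq} gives
$$k+b(N-1)+2\leq s\leq2k+2b .$$
Hence $k\geq b(N-3)+2$, and so $k+b\geq b(N-2)+2\geq M$. It follows that
$$|x|\geq M(N-1)+1\qquad\text{and}\qquad s\geq(k+b)+b(N-2)+2\geq2M .$$
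This contradicts the smallness of $x$. So $f$ exists.

The map $f$ is the identity on elements of level $0$. In the range of the theorem, these elements span the homology of $\E$. Therefore $\rho f$ and $\varepsilon$ induce the same map on homology in that range. The required zig-zag is
$$S_*(\K_N;\Bbbk)\xleftarrow{\ \rho f\ }\E\xrightarrow{\ \varepsilon\ }H_*(\K_N;\Bbbk).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{integers}]
Take $p=2$ and $\Bbbk=\Z$ in Theorem~\ref{main}. For the second assertion, pass to the associated cosimplicial objects.
\end{proof}

\subsection{Gerstenhaber algebra structure on the homology of the space of long knots}

\begin{proof}[Proof of Corollary~\ref{gerst}]
Put $m=M(N-1)-1$. For a multiplicative operad $\Op$, let $\tau\Op$ be its quotient by the elements of degree greater than $m$ and the boundaries of degree $m$. This is again a multiplicative operad. Applying $\tau$ to Theorem~\ref{main} gives a zig-zag of weak equivalences between $\tau S_*(\K_N;\Bbbk)$ and $\tau H_*(\K_N;\Bbbk)$. These two operads therefore have isomorphic Gerstenhaber algebras $HH$.

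Let $\Op$ be $S_*(\K_N;\Bbbk)$ or $H_*(\K_N;\Bbbk)$. The homology of the kernel of $\Op\to\tau\Op$ is the part of $\Po$ of weight $k\geq M$. By \eqref{line}, its normalized part lies in arities $n\leq2k$. It thus contributes to the Hochschild complex only in total degrees
$$k(N-1)-n\geq k(N-3)\geq M(N-3).$$
Since $N\geq4$, only finitely many arities contribute to each total degree. So the morphism of Gerstenhaber algebras $HH_*(\Op)\to HH_*(\tau\Op)$ is bijective in degrees less than $M(N-3)$. This proves the first assertion.

Over a field, $HH_*(S_*\K_N)$ and $H_*(\Emb)$ are isomorphic as Gerstenhaber algebras, by \cite[Proposition 22]{Sal1} and \cite[Theorem 2.3]{Sak}. This proves the second.
\end{proof}

\end{document}
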